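# Ginibre hole probabilities from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Adhikari and Reddy on large holes in the infinite Ginibre ensemble, under either of their two hypotheses. Both the upper and the lower bound come from Jensen's inequality, and they match for every Borel hole. The hypotheses on the hole are needed only afterwards, to identify the constant.

## 1. Introduction

Let $m$ be Lebesgue measure on $\mathbb C$, let $B(z,\delta)$ denote an open disc, and put $\mathbb D=B(0,1)$. The infinite Ginibre ensemble $\mathcal X_\infty$ is the determinantal process with kernel $\pi^{-1}e^{z\bar w-|z|^2/2-|w|^2/2}$ with respect to $m$. The finite ensemble $\mathcal X_n$ has joint density proportional to $|\Delta|^2e^{-\sum|z_i|^2}$, where $\Delta=\prod_{i<j}(z_j-z_i)$.

For a probability measure $\mu$ with finite second moment, put
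$$
I(\mu)=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w),\qquad R(\mu)=I(\mu)+\int|z|^2\,d\mu .
$$
For open $U\subseteq\mathbb D$, let $R_U$ be the infimum of $R(\mu)$ over probability measures with compact support in $U^c$.

Write $u_\mu(z)=\int\log\frac1{|z-w|}\,d\mu(w)$ and $\sigma=\pi^{-1}m|_{\mathbb D}$. The *balayage measure* $\nu_U$ is the measure on $\partial U$ of mass $\sigma(U)$ that charges no Borel polar set and satisfies $u_{\nu_U}=u_{\sigma|_U}$ quasi-everywhere on $U^c$. Here quasi-everywhere (q.e.) means outside a Borel polar set.

**Theorem 1** (Adhikari–Reddy [AR], Theorem 6 of the arXiv version). *Let $U\subseteq\mathbb D$ be open and satisfy one of the following conditions.*

**(a)** *There is $\varepsilon>0$ such that every point of $\partial U$ lies on the boundary of a disc of radius $\varepsilon$ contained in $U^c$.*

**(b)** *There are open sets $U_j$ with $\overline U\subset U_j\subseteq\mathbb D$ such that $\nu_{U_j}\to\nu_U$ weakly.*

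*Then*
$$
\lim_{r\to\infty}r^{-4}\log\mathbf P[\mathcal X_\infty(rU)=0]=R_\emptyset-R_U .
$$

### Previous results

The case of a disc is treated by Shirai [S] and in [HKPV, Proposition 7.2.1]. The constrained energy problem was studied by Armstrong, Serfaty and Zeitouni [ASZ].

The proof in [AR] passes to $\mathcal X_n$ using Schur complements and a scaling law for $R_U$. Its upper bound uses the convergence of weighted Fekete energies. It has two separate lower bounds. Under (a), it proves a separation estimate for Fekete points. Under (b), it uses Jensen's inequality and successive approximations.

Adhikari [A] extended the results to radial potentials and to finite ensembles at general temperature. Charlier [C] treated finite ensembles with non-radial potentials under (a). There are also general routes to the finite-$n$ asymptotics. One combines weighted Fekete asymptotics with a Bernstein–Markov inequality; see [BLW]. Another combines large deviation bounds for empirical measures with an energy approximation hypothesis; see [B] and the recent paper [WZ]. Each of these requires some regularity of the allowed region.

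### What is new

We minimise over absolutely continuous measures instead. For a Borel set $A\subseteq\mathbb D$, let $\mathcal M_A$ be the set of probability measures with finite second moment and a bounded Lebesgue density that vanishes on $A$. Put
$$
R_A^*=\inf_{\mu\in\mathcal M_A}R(\mu).
$$

**Theorem 2.** *For every Borel set $A\subseteq\mathbb D$,*
$$
\lim_{r\to\infty}r^{-4}\log\mathbf P[\mathcal X_\infty(rA)=0]=R^*_\emptyset-R^*_A .
$$

I have not found this statement in the literature. The new step is the upper bound in Lemma 4. It uses the one-point marginal of the conditioned ensemble as a competitor in $\mathcal M_A$, and the error is absorbed by the entropy of that marginal.

Theorem 1 then follows from one smoothing lemma, which serves for both (a) and (b). The proof uses no Fekete points, Bernstein–Markov inequality, large deviation principle, compactness of measures, Schur complements or scaling law for $R_U$. Under (a), the only potential theory used is the mean value inequality for the logarithm. Under (b), two textbook facts are used to interpret the hypothesis.

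Several ideas are borrowed. The Jensen lower bound is standard and appears in [AR]. Lemma 3 is a scalar version of their comparison with the disc, and Lemma 6 reproves their formula for $R_U$. Comparing a Gibbs measure with the product of its marginals is the mean-field method of [MS, KS]. Bounding an exchange energy by the one-point density is in the spirit of [LO]. Lemma 5 is an elementary instance of the energy approximation studied in [B]. No result of these papers is assumed.

## 2. Standard facts

**Jensen's inequality.** If $p$ is a probability density on a measure space and $q\ge0$, then
$$
\int_{\{p>0\}} p\log\frac qp\le\log\int q. \tag{J}
$$

**Orthogonal polynomials.** Let $\lambda$ be a Gaussian weight restricted to a Borel set of positive area. Define
$$
h_k(\lambda)=\min\Big\{\int|P|^2\,d\lambda:\ P\text{ monic of degree }k\Big\}.
$$
The minimisers $P_k$ are orthogonal in $L^2(\lambda)$, and $\Delta=\det(P_{k-1}(z_j))_{j,k=1}^n$ by row operations. Expanding the determinant gives
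$$
\int|\Delta|^2\,d\lambda^{\otimes n}=n!\prod_{k=0}^{n-1}h_k(\lambda). \tag{1}
$$

**Marginals of a squared determinant** [HKPV, §4.5]. Let $\psi_0,\dots,\psi_{n-1}$ be orthonormal in $L^2(\gamma)$ for a measure $\gamma$, with $n\ge2$. Put $K(z,w)=\sum_k\psi_k(z)\overline{\psi_k(w)}$. Then $\frac1{n!}|\det(\psi_{k-1}(z_j))|^2$ is a probability density with respect to $\gamma^{\otimes n}$. Its one- and two-variable marginals are
$$
\frac{K(z,z)}n\qquad\text{and}\qquad\frac{K(z,z)K(w,w)-|K(z,w)|^2}{n(n-1)}. \tag{2}
$$

**Passage to the limit.** For every bounded Borel set $B$,
$$
\mathbf P[\mathcal X_n(B)=0]\longrightarrow\mathbf P[\mathcal X_\infty(B)=0]. \tag{3}
$$
Indeed, each probability equals $\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{B^k}\rho_k$, where $\rho_k$ is the $k$-point correlation function of the process. These functions converge pointwise because the kernels do, and they lie in $[0,\pi^{-k}]$ by Hadamard's inequality.

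## 3. Proof of Theorem 2

Fix a Borel set $A\subseteq\mathbb D$. We first reduce to about $r^2$ points.

**Lemma 3.** *For all large $r$ and all integers $n\ge r^2-2$,*
$$
0\le\log\frac{\mathbf P[\mathcal X_n(rA)=0]}{\mathbf P[\mathcal X_\infty(rA)=0]}\le3r^2 .
$$

*Proof.* Let $d\lambda=\pi^{-1}e^{-|z|^2}dm$ and $a_k=h_k(\lambda|_{(rA)^c})/h_k(\lambda)$. By (1) and (3), the two probabilities are $\prod_{k<n}a_k$ and $\prod_{k\ge0}a_k$.

The minimum $h_k$ increases with the measure. For a radial measure it is attained at $z^k$, since the monomials are then orthogonal. As $rA\subseteq r\mathbb D$, we get
$$
1\ge a_k\ge\frac1{k!}\int_{r^2}^\infty x^ke^{-x}\,dx=\mathbf P[N\le k],
$$
where $N$ is Poisson with mean $r^2$. Using $\log x\le x-1$,
$$
0\le\sum_{k\ge n}\log\frac1{a_k}\le\sum_{k\ge n}\frac{\mathbf P[N>k]}{\mathbf P[N\le k]}\le\frac{\mathbf EN}{\mathbf P[N\le r^2-2]} .
$$
The last denominator tends to $1/2$ by the central limit theorem. ∎

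For large $r$, take $n=\lfloor r^2\rfloor-1$ and $s=r^2-n\in[1,2)$. Define
$$
d\gamma=\frac s\pi e^{-s|z|^2}dm,\qquad
H=\sum_{i\ne j}\log\frac1{|z_i-z_j|}+n\sum_i|z_i|^2,\qquad
Z_A=\int_{(A^c)^n}e^{-H}\,d\gamma^{\otimes n}.
$$
The points of $r^{-1}\mathcal X_n$ have law proportional to $e^{-H}\gamma^{\otimes n}$, so
$$
\mathbf P[\mathcal X_n(rA)=0]=Z_A/Z_\emptyset. \tag{4}
$$
The probability measure $\gamma$ has density at most $2/\pi$. Splitting the integral at $|z-w|=1$ therefore gives
$$
\int\frac{d\gamma(w)}{|z-w|}\le 1+\frac2\pi\cdot2\pi=5\qquad\text{for all }z. \tag{5}
$$

**Lemma 4.** *For each $\mu\in\mathcal M_A$ there is a constant $C_\mu$, independent of $r$, such that*
$$
-n^2R(\mu)-C_\mu n\ \le\ \log Z_A\ \le\ -n^2R_A^*+n\log(5n).
$$

*Proof of the lower bound.* Let $M$ bound the Lebesgue density of $\mu$. Then $I(\mu)$ is finite and $d\mu/d\gamma\le\pi Me^{2|z|^2}$. Apply (J) with respect to $\gamma^{\otimes n}$, with $p=(d\mu/d\gamma)^{\otimes n}$ and $q=e^{-H}\mathbf 1_{(A^c)^n}$. This gives
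$$
\log Z_A\ge-n^2R(\mu)+nI(\mu)-n\int\log\frac{d\mu}{d\gamma}\,d\mu .
$$
The last integral is at most $\log(\pi M)+2\int|z|^2d\mu$.

*Proof of the upper bound.* Let $p=Z_A^{-1}e^{-H}\mathbf 1_{(A^c)^n}$ be the density of the conditioned ensemble with respect to $\gamma^{\otimes n}$, and let $\mathbf E$ be its expectation.

Let $\varphi_k$ be the orthonormal polynomials of the weight $\mathbf 1_{A^c}e^{-n|z|^2}\gamma$. Then $p$ is a squared determinant as in Section 2, with $\psi_k=\varphi_k\mathbf 1_{A^c}e^{-n|z|^2/2}$. With the corresponding kernel $K$, put
$$
f(z)=\frac{K(z,z)}n,\qquad\kappa(z,w)=\frac{|K(z,w)|^2}n .
$$
The functions $p$, $f$ and $\kappa$ are bounded, so the integrals below converge absolutely. Since $f$ vanishes on $A$, we also have $f\gamma\in\mathcal M_A$.

By orthonormality, $\kappa$ is a probability density with respect to $\gamma^{\otimes2}$, and both its marginals equal $f$. By Cauchy–Schwarz,
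$$
\kappa(z,w)\le nf(z)f(w). \tag{6}
$$
By (2), the two-variable marginal of $p$ is $(n^2f\otimes f-n\kappa)/(n(n-1))$. Hence
$$
\mathbf EH=n^2R(f\gamma)-n\iint\kappa(z,w)\log\frac1{|z-w|}\,d\gamma^{\otimes2}.
$$
Now apply (J) to $p$ and $q=f^{\otimes n}$:
$$
\begin{aligned}
\log Z_A&\le-\mathbf EH-n\int f\log f\,d\gamma\\
&=-n^2R(f\gamma)+n\iint\kappa(z,w)\log\frac1{|z-w|\,f(w)}\,d\gamma^{\otimes2}.
\end{aligned}
$$
By Jensen's inequality, (6) and (5), the last double integral is at most
$$
\log\iint_{\{\kappa>0\}}\frac{\kappa(z,w)}{|z-w|\,f(w)}\,d\gamma^{\otimes2}
\le\log\Big(n\iint\frac{f(z)}{|z-w|}\,d\gamma^{\otimes2}\Big)\le\log(5n).
$$
Since $R(f\gamma)\ge R_A^*$, the bound follows. ∎

In Lemma 4, divide by $n^2$, let $r\to\infty$, and then optimise over $\mu$. This gives $n^{-2}\log Z_A\to-R_A^*$, and likewise for the empty set. Since $n^2/r^4\to1$, Theorem 2 follows from (4) and Lemma 3. ∎

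## 4. Proof of Theorem 1

It remains to show that $R_U^*=R_U$ under (a) or (b). This includes $R^*_\emptyset=R_\emptyset$, since the empty set satisfies (a).

Write $R(\mu)=\iint g\,d\mu\,d\mu$, where
$$
g(z,w)=\log\frac1{|z-w|}+\frac{|z|^2+|w|^2}2 .
$$
We have $g\ge0$, because $\log|z-w|\le|z-w|^2/4\le(|z|^2+|w|^2)/2$.

For every open $U\subseteq\mathbb D$ we have $R_U\le R_U^*$. Indeed, restrict $\mu\in\mathcal M_U$ to large discs and normalise. The resulting measures have compact support in $U^c$, and their energies tend to $R(\mu)$ by monotone convergence. The next lemma gives the reverse inequality.

**Lemma 5.** *Let $\mu$ be a compactly supported probability measure. Suppose there are $c,\delta_0>0$ such that*
$$
m(B(z,\delta)\setminus U)\ge c\pi\delta^2\qquad\text{for all }0<\delta\le\delta_0 \tag{7}
$$
*at every $z\in\operatorname{supp}\mu$. Then $R_U^*\le R(\mu)$.*

*Proof.* We may assume $R(\mu)<\infty$, so that $\mu\otimes\mu$ does not charge the diagonal. Let $\theta_{z,\delta}$ be the uniform probability measure on $B(z,\delta)\setminus U$. Its density is at most $1/(c\pi\delta^2)$, so $\mu_\delta=\int\theta_{z,\delta}\,d\mu(z)$ belongs to $\mathcal M_U$. Moreover,
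$$
R(\mu_\delta)=\iint g_\delta\,d\mu\,d\mu,\qquad\text{where }\ g_\delta(z,w)=\iint g\,d\theta_{z,\delta}\,d\theta_{w,\delta}.
$$
By continuity, $g_\delta\to g$ off the diagonal as $\delta\to0$.

Since $g\ge0$, condition (7) bounds $g_\delta(z,w)$ by $c^{-2}$ times the average of $g$ over $B(z,\delta)\times B(w,\delta)$. The logarithmic term of $g$ is superharmonic in each variable, and averaging adds $\delta^2/2$ to the quadratic term. Thus
$$
0\le g_\delta\le c^{-2}\big(g+\delta^2/2\big).
$$
Dominated convergence gives $R_U^*\le R(\mu_\delta)\to R(\mu)$. ∎

### Case (a)

Let $z\in U^c$ and $\delta\le\varepsilon$. Either $B(z,\delta/2)\subset U^c$, or $B(z,\delta/2)$ contains a point $\zeta\in\partial U$. In the second case, the exterior disc at $\zeta$ contains a disc of radius $\delta/4$ with $\zeta$ on its boundary, and this smaller disc lies in $B(z,\delta)\setminus U$.

Thus (7) holds at every point of $U^c$, with $c=1/16$ and $\delta_0=\varepsilon$. Lemma 5 gives $R_U^*\le R_U$. ∎

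### Case (b)

The closed set $U_j^c$ has positive distance from the compact set $\overline U$. So (7) holds on $U_j^c$ with $c=1$, and Lemma 5 gives
$$
R_U^*\le R_{U_j}\qquad\text{for every }j.
$$
To see that $R_{U_j}\to R_U$, we reprove the explicit formula of [AR]. We use two textbook facts about compactly supported probability measures $\mu,\tau$ of finite logarithmic energy:

- They charge no Borel polar set [R, Theorem 3.2.3].
- The logarithmic energy of $\mu-\tau$ is nonnegative, that is, $I(\mu)+I(\tau)\ge2\int u_\tau\,d\mu$ [ST, Lemma I.1.8].

**Lemma 6.** *For every open $V\subseteq\mathbb D$,*
$$
R_V=\frac34+\frac12\Big(\int|z|^2\,d\nu_V-\int_V|z|^2\,d\sigma\Big).
$$

*Proof.* Averaging over circles gives $u_\sigma(z)=(1-|z|^2)/2$ on $\overline{\mathbb D}$ and $u_\sigma(z)=-\log|z|$ outside. Hence $2u_\sigma+|z|^2\ge1$ everywhere, with equality on $\overline{\mathbb D}$.

The probability measure $\tau=\sigma|_{V^c}+\nu_V$ is supported in $\overline{\mathbb D}\setminus V$. It charges no Borel polar set, and $u_\tau=u_\sigma$ q.e. on $V^c$. Therefore $2u_\tau+|z|^2\ge1$ q.e. on $V^c$, with equality $\tau$-almost everywhere. Integrating the equality shows that $I(\tau)$ is finite and that
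$$
2R(\tau)=1+\int|z|^2\,d\tau .
$$
For any probability measure $\mu$ of finite energy with compact support in $V^c$, the two facts give
$$
R(\mu)+R(\tau)\ge\int\big(2u_\tau+|z|^2\big)\,d\mu+\int|z|^2\,d\tau\ge2R(\tau).
$$
So $R_V=R(\tau)$. The formula follows from $\int|z|^2d\sigma=1/2$. ∎

All the balayage measures are supported in $\overline{\mathbb D}$. Weak convergence therefore gives $\int|z|^2d\nu_{U_j}\to\int|z|^2d\nu_U$, and also
$$
0\le\int_{U_j\setminus U}|z|^2\,d\sigma\le\sigma(U_j)-\sigma(U)=\nu_{U_j}(\mathbb C)-\nu_U(\mathbb C)\longrightarrow0 .
$$
By Lemma 6, $R_{U_j}\to R_U$. Hence $R_U^*\le R_U$, and Theorem 1 is proved. ∎

## 5. Consequences

**Finite ensembles.** Lemma 3 with $r=\sqrt n$ shows that
$$
n^{-2}\log\mathbf P[\mathcal X_n(\sqrt nA)=0]\longrightarrow\tfrac34-R_A^*
$$
for every Borel $A\subseteq\mathbb D$. Together with Section 4, this recovers both finite-ensemble limit theorems of [AR].

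**More holes.** After rescaling $r$, Theorem 2 shows that the limit exists for every bounded Borel set. For open $U\subseteq\mathbb D$, the formula of Theorem 1 holds if and only if $R_U=R_U^*$. By Lemma 5, it suffices that (7) hold uniformly on $U^c$. This covers every Lipschitz domain in $\mathbb D$, including those that have re-entrant corners and also touch the unit circle.

**Some hypothesis is needed in Theorem 1.** Let $U=\mathbb D\setminus\{|z|=1/2\}$. This set differs from $\mathbb D$ by a null set, so $R_U^*=R^*_{\mathbb D}=R_{\mathbb D}=1$ by case (a) and Lemma 6. On the other hand, the uniform measure on the circle $|z|=1/2$ gives $R_U\le\log2+\frac14<1$. Thus $R_A^*$ cannot be replaced by $R_A$ in Theorem 2, even for open sets.
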